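\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EKT}{\mathbb{E}(\kappa,\tau)}
\newcommand{\MKT}{\mathbb{M}(\kappa,\tau)}
\newcommand{\MK}{\mathbb{M}^2(\kappa)}
\newcommand{\SKR}{\mathbb{S}^2(\kappa)\times\R}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\Hex}{\mathcal{E}_a}
\newcommand{\Hlim}{\mathcal{H}_0}
\newcommand{\hmax}{h_{\max}}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
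\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title[Invariant CMC tubes and discs in the base]{Invariant constant mean curvature tubes\\ and discs in the base surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of K\"ase and Torralbo on constant mean curvature tubes invariant under screw motions in $\EKT$. A tube corresponds to a round disc in the base surface on which an increasing radial function has mean zero. The argument also gives the uniqueness and the sharp range of existence which they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature (CMC) invariant under a one-parameter group of isometries are the basic examples in the homogeneous spaces $\EKT$, $\kappa\neq4\tau^2$, which fiber over the surface $\MK$ of constant curvature $\kappa$. This paper is about \emph{tubes}: CMC surfaces swept out by a closed profile curve under the screw motions that translate along a non-vertical geodesic (Definition~\ref{def:tube}).

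Tubes around horizontal geodesics were found in Heisenberg space $\Nil$ by Figueroa, Mercuri, and Pedrosa~\cite{FMP99}, and in $\mathbb{S}^2\times\R$ by Pedrosa and Ritor\'e~\cite{PR99}. Manzano~\cite{Man24} treated horizontal geodesics in all $\EKT$ and determined when their tubes foliate. In these cases a symmetry closes the profile curve. For other geodesics there is a period problem, which K\"ase~\cite{Kas24} solved for mean curvature $H$ above an explicit bound $\Hex$. Recently Liu and Ma~\cite{LM26} constructed rotational tubes of large mean curvature in Berger spheres with $\kappa>8\tau^2$ from an asymptotic expansion of the period.

K\"ase and Torralbo~\cite{KT24} proved that the tubes contain a continuous family, and described its limit, symmetry, embeddedness, and foliation properties. They proved uniqueness for large $H$ in $\Nil$, and conjectured that in general there is one tube for each $H$ above a threshold and none otherwise. Their proof does not have monotonicity of the period available. It extracts the family from a real analytic set by Sullivan's local Euler characteristic theorem, controls its ends by classification theorems for invariant surfaces, and obtains uniqueness in $\Nil$ from polynomial estimates.

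Our aim is to replace these steps by one observation. Let $w$ be the length of the Killing field of the screw motion, and let $(r,h)$ be the radius and height of a profile curve. The substitution $dh=w\,d\phi$ turns the profile curve into a \emph{circle} in $\MK$ with polar coordinates $(r,\phi)$. By Stokes' theorem, the period is a constant multiple of the integral of a radial function over the enclosed disc. This function is strictly increasing, so the integral increases when the disc moves away from the origin.

Section~\ref{sec:prelim} sets up this correspondence and Section~\ref{sec:tubes} finds all tubes. Embeddedness is treated in Section~\ref{sec:embedding} and foliations in Section~\ref{sec:foliation}. The outcome is as follows.

\begin{theo*}
Let $c_a$ be a non-vertical geodesic of $\EKT$ invariant under a screw motion group of pitch $a$. There is a constant $\Hlim\in[0,\Hex]$ such that a tube along $c_a$ with mean curvature $H$ exists if and only if $H>\Hlim$. Moreover:
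\begin{itemize}\setlength{\itemsep}{4pt}
\item This tube is unique up to vertical translation. With $\mu=H-\Hlim$, the tubes form a smooth family $T_a(\mu)$, $\mu\in(0,\infty)$ (Thm.~\ref{theo:family}).
\item As $\mu\to\infty$, the tubes converge to $c_a$ (Prop.~\ref{prop:limit}).
\item The dihedral symmetry of the profile curves has order $4$ in $\SKR$ and for horizontal $c_a$ in a Berger sphere, and order $2$ otherwise (Prop.~\ref{prop:symmetry}).
\item If $\kappa\leq0$, all tubes are embedded (Thm.~\ref{theo:embedded}).
\item The tubes with large $\mu$ foliate a punctured neighborhood of $c_a$; for a non-closed geodesic of a Berger sphere this is meant in the covering $\MKT$ (Thm.~\ref{theo:local}). For $\kappa>0$ the foliation is global in the cases listed in Theorem~\ref{theo:global}.
\end{itemize}
\end{theo*}

This contains the main theorem of~\cite{KT24} and proves the conjecture stated there, with tubes understood as in that paper (compare Remark~\ref{rem:winding}). The foliation statement in~\cite{KT24} is worded for all $\kappa>0$ and proved in the cases with symmetry of order~$4$. We prove it for every pitch. Along a non-closed geodesic of a Berger sphere every tube crosses itself, so there the passage to the covering, which is the model used in~\cite{KT24}, is unavoidable.

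The only result on invariant surfaces that we use is the standard formula~\eqref{eq:reduction} for their mean curvature. Several ideas have precedents. The equations for the radius and the tangent angle in~\cite{Kas24} already do not involve $a$ or $\tau$. In $\R^3$, auxiliary circles underlie Kenmotsu's integration of the Delaunay equation~\cite{Ken80} and appear for helicoidal surfaces in~\cite[\S6]{Hal11}. Our use of Stokes' theorem is in the spirit of the balancing formula of~\cite{KKS89}. The comparison of two arcs in Theorem~\ref{theo:embedded} is a geometric form of the pairing in~\cite[Lem.~3.7]{Kas24}. Finally, the constant $x_0$ in Theorem~\ref{theo:global} and the reduction of that theorem to the maximal height are due to Manzano~\cite{Man24}, and were carried over to $\SKR$ in~\cite{KT24}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model and its screw motions}

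Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\cs=\sn'$, $\tn=\sn/\cs$, $\ct=\cs/\sn$. Let $r$ be the distance in $\MK$ from a point $o$. The \emph{poles} are $o$ and, if $\kappa>0$, its antipode. Away from them $r$ ranges over $I=(0,\infty)$ or $I=(0,\pi/\sqrt\kappa)$, respectively. We often replace $r$ by the increasing function
\[
u=2\sn^2(r/2),\qquad\text{for which}\qquad du=\sn r\,dr,\quad \cs r=1-\kappa u,\quad \sn^2r=2u-\kappa u^2.
\]
In polar coordinates $(r,\phi)$ the area form of $\MK$ is $dA=du\wedge d\phi$.

As in~\cite{Kas24,KT24}, we take $\tau\geq0$ and use the model
\[
\MKT=I\times(\R/2\pi\Z)\times\R,\qquad g=dr^2+\sn^2r\,d\theta^2+(2\tau u\,d\theta-dz)^2 .
\]
This is $\EKT$ without the \emph{axes}, the fibers over the poles. For a Berger sphere ($\kappa,\tau>0$) it is a covering, and $z$ has to be taken modulo $8\pi\tau/\kappa$.

The screw motions $(r,\theta,z)\mapsto(r,\theta+s,z+as)$ have the Killing field $\partial_\theta+a\partial_z$. Its length $w$ satisfies
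\begin{equation}\label{eq:w}
w^2=\sn^2r+(2\tau u-a)^2=w_0^2-\lambda(u-u_0)^2,\qquad \lambda=\kappa-4\tau^2,\quad u_0=\frac{1-2a\tau}{\lambda},
\end{equation}
with a constant $w_0^2$. Note that $w(o)=|a|$. An orbit is a geodesic exactly when it consists of critical points of $w$. So our standing hypothesis is that $u_0=u(\rho)$ for some $\rho\in I$. Then $w_0=w(\rho)>0$, and $c_a(s)=(\rho,s,as)$ after a vertical translation.

For $\kappa>0$, the isometry $(r,\theta,z)\mapsto(\pi/\sqrt\kappa-r,\theta,4\tau\theta/\kappa-z)$ of $\EKT$ exchanges the axes and replaces $a$ by $4\tau/\kappa-a$. Hence we may and do assume $\kappa u_0\leq1$. K\"ase's bound is
\[
\Hex=\frac12\sqrt{\frac1{u_0}-\kappa}=\sqrt{\frac{2\tau^2-a\tau\kappa}{4a\tau-2}}.
\]
We call $\kappa u_0=1$ the \emph{symmetric case}. It means that $\kappa>0$ and $\tau(a\kappa-2\tau)=0$. Since $g(c_a',\partial_z)=(a\kappa-2\tau)/\lambda$, it comprises $\SKR$ with any pitch and Berger spheres with horizontal $c_a$.

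Everything will depend on the radial function
\begin{equation}\label{eq:f}
f=\frac{u-u_0}{w},\qquad\text{which satisfies}\qquad \frac{dw}{du}=-\lambda f,\qquad \frac{df}{du}=\frac{w_0^2}{w^3}>0 .
\end{equation}
Thus $f$ is an \emph{odd, strictly increasing function of $u-u_0$} on the interval where the last expression for $w^2$ in~\eqref{eq:w} is positive. As $w\geq\sn r$, it is locally integrable on $\MK$, also at the poles.

\subsection{Profile curves and circles in the base}

A curve $\gamma=(r,h)$ in the strip $\Omega=I\times\R$ generates the invariant surface formed by the points $(r,s,h+as)$, $s\in\R$. Projecting $g$ orthogonally to the orbits gives the metric $dr^2+(\sn r/w)^2dh^2$ on $\Omega$.

\begin{defi}\label{def:tube}
A \emph{tube} along $c_a$ is a CMC surface generated by a regular closed curve in $\Omega$. We orient it so that $H\geq0$.
\end{defi}

In~\cite{KT24} the curve is also required to be simple. This is automatic by Lemma~\ref{lem:shape}.

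The mean curvature of the surface generated by a regular curve $\gamma$, with unit normal $n$ and geodesic curvature $k_\gamma$ in $\Omega$, is given by the reduction formula~\cite[Prop.~4.1]{BdCH09}
\begin{equation}\label{eq:reduction}
2H=k_\gamma-\partial_n\log w .
\end{equation}

\begin{lem}\label{lem:circle}
Let $\gamma=(r,h)$ be a unit speed curve in $\Omega$, and define $\phi$ along $\gamma$, up to a constant, by $dh=w\,d\phi$. Then the curve $\beta$ in $\MK$ with polar coordinates $(r,\phi)$ has unit speed and geodesic curvature $2H$. Every unit speed curve avoiding the poles arises in this way, from a curve $\gamma$ which is unique up to vertical translation.
\end{lem}

\begin{proof}
We have $(\sn r/w)\,h'=\sn r\,\phi'$. So both curves have the same speed and make the same angle $\sigma$ with $\partial_r$. In a metric $dr^2+b(r)^2dy^2$, the geodesic curvature of a unit speed curve is $\sigma'+\sin\sigma\,\partial_r\log b$. Also $\partial_n\log w=-\sin\sigma\,\partial_r\log w$. Hence~\eqref{eq:reduction} reads
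\[
2H=\sigma'+\sin\sigma\,\partial_r\Big(\log\frac{\sn r}{w}+\log w\Big)=\sigma'+\sin\sigma\,\partial_r\log\sn r=k_\beta .
\]
For the converse, integrate $dh=w\,d\phi$ along $\beta$.
\end{proof}

Let $D(m,R)\subset\MK$ be the disc of radius $R$ centered at $(r,\phi)=(m,0)$, and set
\[
F(m,R)=\int_{D(m,R)}f\,dA .
\]
This is a continuous function. We call a disc \emph{free} if its closure contains no pole, that is, if $R<m$ and, for $\kappa>0$, also $m+R<\pi/\sqrt\kappa$. On free discs $F$ is smooth.

\begin{lem}\label{lem:closing}
Up to vertical translation, the tubes of mean curvature $H$ correspond bijectively to the free discs $D(m,R)$ with $\ct R=2H$ and $F(m,R)=0$.
\end{lem}

\begin{proof}
Let $\gamma$ be the profile curve of a tube. Then $\beta$ is a complete bounded curve of constant curvature $2H$ which avoids the poles. So it is the positively oriented boundary of a disc $D(m,R)$ with $\ct R=2H$, after adding a constant to $\phi$. If the disc contained a pole, then $\phi$, and hence $h$, would be strictly monotone, and $\gamma$ could not close. So the disc is free. It is determined by $\gamma$, since $m\pm R$ are the extreme values of $r$.

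On any free disc $\phi$ is single-valued. By Stokes' theorem and~\eqref{eq:f}, one turn around the boundary changes $h$ by
\begin{equation}\label{eq:stokes}
\int_{\partial D}w\,d\phi=\int_D\frac{dw}{du}\,du\wedge d\phi=-\lambda F(m,R).
\end{equation}
As $\lambda\neq0$, the curve $\gamma$ closes if and only if $F(m,R)=0$.
\end{proof}

We record some trigonometry of a free disc $D(m,R)$. Let $(s,\alpha)$ be polar coordinates about its center, with $\alpha=0$ pointing away from $o$. The law of cosines says
\begin{equation}\label{eq:cosine}
u=u(m)+\cs(m)\,u(s)+\sn(m)\sn(s)\cos\alpha .
\end{equation}
In particular, $r$ is a strictly increasing function of $\cos\alpha$ on the boundary circle. Two rays from $o$ touch this circle, at points $(r_*,\pm\phi_*)$ with $0<\phi_*<\pi/2$. The right triangle formed by $o$, such a point, and the center gives
\begin{equation}\label{eq:right}
\sin\phi_*=\frac{\sn R}{\sn m},\qquad u(m)=u(r_*)+\cs(r_*)\,u(R).
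\end{equation}
The two points split the circle into an inner arc $r=\rin(\phi)\leq r_*$ and an outer arc $r=\rout(\phi)\geq r_*$, where $|\phi|\leq\phi_*$. From now on we normalize tubes by $h=0$ at $\alpha=0$.

\begin{lem}\label{lem:shape}
The profile curve of a tube is a simple closed curve $\{|h|=\eta(r)\}$. The function $\eta$ vanishes at $m\pm R$, and satisfies $\eta'>0$ on $(m-R,r_*)$ and $\eta'<0$ on $(r_*,m+R)$. Its maximum is
\begin{equation}\label{eq:hmax}
\hmax=\int_0^{\phi_*}w(\rin(\phi))\,d\phi .
\end{equation}
\end{lem}

\begin{proof}
As functions of $\alpha$, the radius $r$ is even, while $\phi$ and $h$ are odd. Since $h$ is $2\pi$-periodic, it vanishes at $\alpha=\pi$. On $[0,\pi]$ the radius decreases, and $\phi$ increases along the outer arc and decreases along the inner arc. Now use $dh=w\,d\phi$ and $w>0$.
\end{proof}

\section{Structure of the set of tubes}\label{sec:tubes}

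\subsection{Monotonicity of the period}

\begin{lem}\label{lem:monotone}
On free discs, $\partial_mF>0$.
\end{lem}

\begin{proof}
When the center moves away from $o$ with unit speed, the boundary circle moves with normal speed $\cos\alpha$. Writing $f_\alpha$ for the boundary values of $f$, we get
\[
\partial_mF=\sn R\int_0^{2\pi}f_\alpha\cos\alpha\,d\alpha=2\sn R\int_0^{\pi/2}(f_\alpha-f_{\pi-\alpha})\cos\alpha\,d\alpha .
\]
The last integrand is positive on $[0,\pi/2)$ by~\eqref{eq:f} and~\eqref{eq:cosine}.
\end{proof}

\subsection{Discs touching the pole}

Free discs exist for $0<R<R_\infty$, where $R_\infty=\infty$ if $\kappa\leq0$ and $R_\infty=\pi/(2\sqrt\kappa)$ if $\kappa>0$. Their innermost limit position is $m=R$.

\begin{lem}\label{lem:threshold}
There is $R_0\in(0,R_\infty]$ such that, for $0<R<R_\infty$, the number $F(R,R)$ has the sign of $R-R_0$. In the symmetric case $R_0=R_\infty$. Otherwise $R_0<R_\infty$ and $\ct R_0<2\Hex$.
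\end{lem}

\begin{proof}
Use the radial variable $t=\tn(r/2)$, so that $u=2t^2/(1+\kappa t^2)$, and put $T=\tn R$. The isosceles triangle formed by $o$, the center, and a boundary point shows that $D(R,R)=\{t<T\cos\phi\}$. Therefore
\[
F(R,R)=2\int_0^{\pi/2}P(T\cos\phi)\,d\phi,\qquad\text{where}\quad P(t)=\int_0^{u(t)}f\,du .
\]
The value $u=2u_0$ corresponds to $t_1=1/(2\Hex)$, with $t_1=\infty$ in the symmetric case. Since $f$ is odd and increasing in $u-u_0$, the function $P$ is negative on $(0,t_1)$, and positive and increasing beyond $t_1$. So $F(R,R)<0$ for $T\leq t_1$, which settles the symmetric case.

For $T>t_1$, substituting $t=T\cos\phi$ in the negative part gives
\[
\tfrac12F(R,R)=\int_0^{\pi/2}\max\{P(T\cos\phi),0\}\,d\phi-\int_0^{t_1}\frac{|P(t)|\,dt}{\sqrt{T^2-t^2}} .
\]
The first integral increases with $T$ and the second decreases. Thus $F(R,R)$ is strictly increasing in this range, and it remains to see that it becomes positive as $R\to R_\infty$. If $\kappa\geq0$, then $T\to\infty$ and the second integral tends to $0$. If $\kappa<0$, then $f$ exceeds a positive constant outside a compact set, while the area of the disc tends to infinity.
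\end{proof}

\subsection{The tube family}

\begin{theo}\label{theo:family}
Let $\Hlim=\frac12\ct R_0\in[0,\Hex]$. There is exactly one normalized tube of mean curvature $H$ if $H>\Hlim$, and none otherwise. Its profile curve depends smoothly on $H$.
\end{theo}

\begin{proof}
Fix $R\in(0,R_\infty)$. The free discs of radius $R$ correspond to an open interval of values $m$ with left endpoint $R$. We claim that $F\geq0$ for one of them. If $\kappa\leq0$, take $m>R+\rho$, so that $f>0$ on the disc. If $\kappa>0$, take the center on the equator, $m=R_\infty$. Reflection in the equator preserves this disc and sends $u$ to $2/\kappa-u\geq2u_0-u$. Since $f(u)+f(2u_0-u)=0$ and $f$ is strictly increasing,
\begin{equation}\label{eq:equator}
F(R_\infty,R)\geq0,\quad\text{with equality exactly in the symmetric case.}
\end{equation}

By Lemma~\ref{lem:monotone}, $F(\cdot,R)$ has at most one zero in the interval, and it has one if and only if $F(R,R)<0$. By Lemma~\ref{lem:threshold} this means $R<R_0$. The zero $m(R)$ is smooth in $R$ by the implicit function theorem. Now apply Lemma~\ref{lem:closing}.
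\end{proof}

We write $\gamma_R$, $0<R<R_0$, for the profile curves, and $T_a(\mu)$ for the tube with $\mu=\frac12\ct R-\Hlim$. Thus $\mu\to\infty$ means $R\to0$, and $\mu\to0$ means $R\to R_0$. In the symmetric case $m(R)=\rho=R_\infty$ for all $R$.

\begin{rem}\label{rem:winding}
It matters that tubes close in $\Omega$, as they do in~\cite{Kas24,KT24}. Suppose $a\neq0$ and $R_0<R_\infty$. Then $f$ is smooth at $o$, and the curve of zeros of $F$ continues past $R_0$ with $m<R$. For these discs~\eqref{eq:stokes} acquires the term $2\pi w(o)=2\pi|a|$. The resulting surfaces close up by winding around the axis. They are of unduloid type in the terminology of~\cite{Kas24} and are not counted as tubes.
\end{rem}

\subsection{Properties of the family}

\begin{prop}\label{prop:limit}
As $\mu\to\infty$, the tube $T_a(\mu)$ converges to $c_a$ in Hausdorff distance.
\end{prop}

\begin{proof}
Since $f$ has mean zero on the disc, it vanishes somewhere in it, so $|m(R)-\rho|<R$. The curve $\gamma_R$ passes through $(m(R)+R,0)$ and has length $2\pi\sn R$ by Lemma~\ref{lem:circle}. Hence it stays within distance $2R+\pi\sn R$ of $(\rho,0)$ in $\Omega$. Lifting paths orthogonally to the orbits gives the same bound for the Hausdorff distance.
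\end{proof}

As in~\cite{KT24}, dihedral symmetry refers to reflections of the $(r,h)$-plane in lines parallel to the coordinate axes.

\begin{prop}\label{prop:symmetry}
Each $\gamma_R$ has dihedral symmetry of order $4$ in the symmetric case, and of order $2$ otherwise.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shape}, the only possible mirror lines are $\{h=0\}$ and $\{r=m\}$, and the first always is one. If the second is one, it contains the unique highest point, so $r_*=m$. Then $\cs m=0$ by~\eqref{eq:right}, that is, $\kappa>0$ and $m=R_\infty$. By~\eqref{eq:equator} we are in the symmetric case. Conversely, in that case reflection in the equator preserves the circle and the function $w$, so $\eta$ is even about $r=m$.
\end{proof}

\section{Embeddedness results}\label{sec:embedding}

Two points $(r,h)$ and $(r,h')$ of $\Omega$ generate the same orbit if and only if $h-h'\in\Lambda$, where
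\[
\Lambda=2\pi a\Z+\tfrac{8\pi\tau}{\kappa}\Z\quad\text{in a Berger sphere},\qquad\Lambda=2\pi a\Z\quad\text{otherwise}.
\]
In the covering $\MKT$ we always have $\Lambda=2\pi a\Z$. Let $\ell$ be the infimum of the positive elements of $\Lambda$, with $\ell=\infty$ if $\Lambda=\{0\}$. Then $\ell>0$ unless $c_a$ is a non-closed geodesic of a Berger sphere.

If $\ell>0$, the complement of the axes fibers over $I\times(\R/\Lambda)$, with the orbits as fibers. By Lemma~\ref{lem:shape}, \emph{a tube is therefore embedded if $2\hmax<\ell$}. If instead $2\hmax>\ell$, then $\gamma_R$ crosses one of its translates by $\Lambda$, and the tube crosses itself.

\begin{theo}\label{theo:embedded}
If $\kappa<4\tau^2$, every tube satisfies $\hmax<\frac\pi2|a|$. In particular, for $\kappa\leq0$ every tube is embedded.
\end{theo}

\begin{proof}
The closing condition reads
\[
\int_{-\phi_*}^{\phi_*}\big(w(\rout(\phi))-w(\rin(\phi))\big)\,d\phi=0 .
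\]
So $w(\rout)=w(\rin)$ for some $|\phi|<\phi_*$. By~\eqref{eq:w}, this forces $u(\rin)+u(\rout)=2u_0$ there, whence $u(r_*)<2u_0$. Thus $0<u<2u_0$ on the whole inner arc. Since $\lambda<0$, equation~\eqref{eq:w} gives $w<w(o)=|a|$ on this arc. Now use~\eqref{eq:hmax} and $\phi_*<\pi/2$. For $\kappa\leq0$ we have $\lambda<0$ and $\ell=2\pi|a|$.
\end{proof}

The bound is attained in the limit, for either sign of $\lambda$.

\begin{lem}\label{lem:height}
As $R\to R_0$, we have $\hmax\to\frac\pi2|a|$.
\end{lem}

\begin{proof}
First, $m(R)\to R_0$. This is clear in the symmetric case. Otherwise, any limit point $m_1$ of $m(R)$ satisfies $R_0\leq m_1\leq R_\infty$, is finite because $m(R)<\rho+R$, and has $F(m_1,R_0)=0=F(R_0,R_0)$. So $m_1=R_0$ by Lemma~\ref{lem:monotone}.

It follows from~\eqref{eq:right} that $\phi_*\to\pi/2$. The limit disc $D(R_0,R_0)$ contains an initial segment of each ray with $|\phi|<\pi/2$, so $\rin(\phi)\to0$. Apply dominated convergence to~\eqref{eq:hmax}.
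\end{proof}

Together with Proposition~\ref{prop:limit}, this shows that in $\SKR$, too, the tubes $T_a(\mu)$ are embedded for $\mu$ near $0$ and near $\infty$.

\section{Foliation results}\label{sec:foliation}

As in~\cite{Man24,KT24}, a continuous family of embedded curves or surfaces \emph{foliates} a set if its members are pairwise disjoint and fill that set.

\begin{theo}\label{theo:local}
For some $R_1>0$, the curves $\gamma_R$ with $R<R_1$ foliate a punctured neighborhood of $(\rho,0)$ in $\Omega$. If $\ell>0$, and in particular always in $\MKT$, the tubes with large $\mu$ foliate a punctured neighborhood of $c_a$.
\end{theo}

\begin{proof}
Write $F$ in the coordinates $(s,\alpha)$ and substitute $s=R\xi$:
\[
\frac{F(m,R)}{R^2}=\int_0^1\!\!\int_0^{2\pi}f\big(u(m)+\cs(m)u(R\xi)+\sn(m)\sn(R\xi)\cos\alpha\big)\,\frac{\sn(R\xi)}{R}\,d\alpha\,d\xi .
\]
The right-hand side is smooth near $(m,R)=(\rho,0)$, and it is even in $R$ (replace $\alpha$ by $\alpha+\pi$). At $R=0$ it equals $\pi f(u(m))$, which has a simple zero at $m=\rho$. By the implicit function theorem, $m(R)$ extends to a smooth even function with $m(0)=\rho$, and so $m'(0)=0$.

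Consequently the coordinates $r$, $\phi$ of the circle, and the height $h$, are smooth functions of $(R,\alpha)\in[0,R_0)\times(\R/2\pi\Z)$. At $R=0$ they satisfy
\[
r=\rho,\quad \phi=h=0,\quad \partial_Rr=\cos\alpha,\quad\partial_R\phi=\frac{\sin\alpha}{\sn\rho},\quad\partial_Rh=\frac{w_0\sin\alpha}{\sn\rho}.
\]
Hence
\[
(r-\rho)+i\,\frac{\sn\rho}{w_0}\,h=Re^{i\alpha}E(R,\alpha)
\]
with a smooth function $E$ such that $E(0,\alpha)=1$. In polar coordinates this is the map $(R,\alpha)\mapsto(R|E|,\alpha+\arg E)$. It is the identity on the circle $\{R=0\}$ and has invertible differential there, so it is a diffeomorphism between collars of this circle. This proves the first claim. If $\ell>0$, decrease $R_1$ until the neighborhood lies in $\{2|h|<\ell\}$. It then injects into $I\times(\R/\Lambda)$, and the second claim follows.
\end{proof}

In the symmetric case $w_0^2=1/\kappa+(2\tau/\kappa-a)^2$, and~\eqref{eq:w} becomes $w^2=w_0^2(1-q\cs^2r)$ with
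\[
q=\frac1{1+\kappa a^2}\quad\text{in }\SKR,\qquad q=1-\frac{4\tau^2}\kappa\quad\text{in a Berger sphere}.
\]
Let $x_0\approx0.83356$ be the positive solution of $x\artanh x=1$.

\begin{theo}\label{theo:global}
Consider the symmetric case.

$(i)$ If $q\leq x_0^2$, then the tubes, their vertical translates by $\pi a$, and the minimal helicoid generated by $\{h=\pm\frac\pi2a\}$ (with its axes) foliate the complement in $\EKT$ of $c_a$ and its translate.

$(ii)$ If $q>x_0^2$, then the profile curves are not pairwise disjoint. Those with $4H^2>\kappa(q/x_0^2-1)$ foliate a punctured disc in $\Omega$, and the corresponding tubes foliate an open set as far as $2\hmax<\ell$.
\end{theo}

\begin{proof}
Rescale to $\kappa=1$ and put $v=u-1=-\cos r$, so that $w=w_0\sqrt{1-qv^2}$. The circle of radius $R$ has the equation $\cos\phi=\cos R/\sqrt{1-v^2}$. Hence $\gamma_R$ is given by $|h|=\eta_R(v)$, $|v|\leq\sin R$, where
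\begin{equation}\label{eq:eta}
\eta_R(v)=\hmax(R)-\int_0^{|v|}\frac{w_0\sqrt{1-q\xi^2}\;\xi\cos R}{(1-\xi^2)\sqrt{\sin^2R-\xi^2}}\,d\xi .
\end{equation}
For fixed $v$, the integral is non-increasing in $R$ and tends to $0$ as $R\to\pi/2$. So if $\hmax$ is strictly increasing on $(0,R_1)$, then $\eta_R(v)$ increases strictly and continuously, starting from $0$ at $R=\arcsin|v|$. In that case the curves with $R<R_1$ foliate a punctured disc.

To compute $\hmax$, apply Stokes' theorem to $w\,d\phi$ on the quarter disc $\{s<R,\ 0<\alpha<\pi/2\}$. Its circular side contributes $\hmax$, its side on the equator $-w_0R$, and its side on $\{\phi=0\}$ nothing. Since $v=\sin s\cos\alpha$ by~\eqref{eq:cosine},
\[
\hmax(R)=w_0R+\int_0^R\!\!\int_0^{\pi/2}\frac{dw}{dv}(\sin s\cos\alpha)\,\sin s\,d\alpha\,ds .
\]
Differentiating,
\[
\frac{\hmax'(R)}{w_0}=1-\int_0^{\pi/2}\frac{q\sin^2R\,\cos\alpha}{\sqrt{1-q\sin^2R\cos^2\alpha}}\,d\alpha .
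\]
This is positive if $q<0$. If $q>0$, it equals $1-x\artanh x$ with $x=\sqrt q\sin R$. So in both cases $\hmax'(R)$ has the sign of $x_0^2-q\sin^2R$.

$(i)$ Here $\hmax$ is strictly increasing on $(0,\pi/2)$. By Lemma~\ref{lem:height} and~\eqref{eq:eta}, $\eta_R(v)\to\frac\pi2|a|$ as $R\to\pi/2$ for every $|v|<1$. So the curves foliate the rectangle $I\times(-\frac\pi2|a|,\frac\pi2|a|)$ without its center. We have $a^2=w_0^2(1-q)>0$ and $\Lambda=2\pi a\Z$, because $8\pi\tau/\kappa=4\pi a$ in the Berger case. Thus the rectangle, its translate by $\pi a$, and the two lines $\{h=\pm\frac\pi2a\}$ partition $I\times(\R/\Lambda)$. The lines generate the two halves of a helicoid, which join along the axes. It is minimal by Lemma~\ref{lem:circle}, as $\phi$ is constant on each line.

$(ii)$ Here $\hmax$ increases strictly while $q\sin^2R<x_0^2$, and decreases afterwards. So two distinct profile curves share their highest point. Since $\sin^2R=1/(4H^2+1)$, the increasing range is the one stated.
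\end{proof}

\begin{rem}
The condition $q\leq x_0^2$ reads $a^2\geq(1-x_0^2)/(x_0^2\kappa)$ in $\SKR$ and $(1-x_0^2)\kappa\leq4\tau^2$ in a Berger sphere. These are the conditions of~\cite[Thm.~5.1]{KT24} and~\cite[Thm.~4.1]{Man24}. The range of $H$ in $(ii)$ is that of~\cite[Cor.~5.2 and~5.3]{KT24}. When passing from profile curves to surfaces, the proviso $2\hmax<\ell$ is needed: in $\SKR$, the period $\ell=2\pi|a|$ tends to $0$ with $a$, whereas the largest value of $\hmax$ does not.
\end{rem}

\begin{thebibliography}{BdCH09}

\bibitem[BdCH09]{BdCH09} A.~Back, M.~P. do~Carmo, and W.-Y. Hsiang, On some fundamental equations of equivariant Riemannian geometry, \emph{Tamkang J. Math.} \textbf{40} (2009), 343--376.

\bibitem[FMP99]{FMP99} C.~B. Figueroa, F.~Mercuri, and R.~H.~L. Pedrosa, Invariant surfaces of the Heisenberg groups, \emph{Ann. Mat. Pura Appl.} \textbf{177} (1999), 173--194.

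\bibitem[Hal11]{Hal11} H.~P. Halldorsson, Helicoidal surfaces rotating/translating under the mean curvature flow (2011), arXiv:1106.4583.

\bibitem[K\"as24]{Kas24} P.~K\"ase, Screw motion surfaces of constant mean curvature in homogeneous 3-manifolds, \emph{J. Math. Anal. Appl.} \textbf{538} (2024), 128420.

\bibitem[KT24]{KT24} P.~K\"ase and F.~Torralbo, Invariant constant mean curvature tubes in homogeneous spaces (2024), arXiv:2412.16070.

\bibitem[Ken80]{Ken80} K.~Kenmotsu, Surfaces of revolution with prescribed mean curvature, \emph{T\^ohoku Math. J.} \textbf{32} (1980), 147--153.

\bibitem[KKS89]{KKS89} N.~J. Korevaar, R.~Kusner, and B.~Solomon, The structure of complete embedded surfaces with constant mean curvature, \emph{J. Differential Geom.} \textbf{30} (1989), 465--503.

\bibitem[LM26]{LM26} J.~Liu and X.~Ma, Embedded constant mean curvature tori in hemispheres of Berger spheres (2026), arXiv:2609.23484.

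\bibitem[Man24]{Man24} J.~M. Manzano, Invariant constant mean curvature tubes around a horizontal geodesic in $\mathbb{E}(\kappa,\tau)$-spaces, \emph{J. Math. Anal. Appl.} \textbf{531} (2024), 127878.

\bibitem[PR99]{PR99} R.~H.~L. Pedrosa and M.~Ritor\'e, Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems, \emph{Indiana Univ. Math. J.} \textbf{48} (1999), 1357--1394.

\end{thebibliography}

\end{document}
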